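\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\stress}{stress}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sval}{sval}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\av}{avg}
\DeclareMathOperator{\err}{err}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\mathrm{#1}}}

\title{Multidimensional Scaling Without the Aspect Ratio}
\author{Claude}
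\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric multidimensional scaling places the points of a finite metric space in
$\R^k$ so as to fit their distances. In the Kamada--Kawai formulation, the
objective is the average squared relative error over all pairs. We give a
randomized algorithm that achieves $\OPT+\eps$ in time $2^{\poly(1/\eps)}$ times
a polynomial in the input length and $k$. The previous algorithm with this
guarantee takes time exponential in the aspect ratio of the metric. Even
quasi-polynomial dependence on the aspect ratio was known only with a much
weaker guarantee.

The algorithm adapts the ring reduction that Braverman et al.\ (FOCS 2022)
developed for clustering coresets. Around each point only a few distance scales
are heavy, and these are handled by uniform sampling. The other scales merge into
a few groups, and each group is replaced by a single auxiliary point. We also
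show that the triangle inequality is needed: for arbitrary dissimilarities of
polynomial aspect ratio, some constant additive error is NP-hard to achieve in
the plane.
\end{abstract}

\section{Introduction}

Multidimensional scaling has been a standard tool for visualizing data since the
1960s~\cite{Kru64}. The input is a metric $d$ on $V=\{1,\ldots,n\}$ and a target
dimension $k$, and the output is an embedding $x:V\to\R^k$ whose distances
resemble $d$. The formulation of Kamada and Kawai~\cite{KK89}, which is widely
used to draw graphs, minimizes
\begin{equation}\label{eq:stress}
  \stress(x):=\frac1{n^2}\sum_{i\ne j}\Big(1-\frac{\|x_i-x_j\|}{d_{ij}}\Big)^2 .
\end{equation}
The minimum, denoted $\OPT$, lies in $[0,1]$. One can picture every pair as a
spring of rest length $d_{ij}$ and stiffness $d_{ij}^{-2}$.

The known guarantees for this problem depend on the \emph{aspect ratio}
$\Delta:=\max_{i\ne j}d_{ij}/\min_{i\ne j}d_{ij}$. Demaine, Hesterberg, Koehler,
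Lynch and Urschel~\cite{DHKLU21} proved that the problem is NP-hard, and found an
embedding of stress $\OPT+\eps$ in time $n^2\,2^{\poly(k\Delta/\eps)}$. They
discretize $\R^k$ and treat~\eqref{eq:stress} as a dense constraint satisfaction
problem. Such problems are solved by \emph{uniform sampling}: guess the positions
of a few random points, and place the other points greedily.

Uniform sampling is reliable only when no small set of pairs matters much. Here a
few stiff springs can account for a constant part of the objective.\footnote{Take
$n/2$ pairs of twins at distance $n^{-1/2}$, and let all other distances be $1$.
Pulling all twins a unit distance apart costs $\Theta(1)$, but a sample of
$o(\sqrt n)$ points is unlikely to contain two twins.}
Bakshi, Cohen-Addad, Hopkins, Jayaram and Lattanzi~\cite{BCHJL} used the
Sherali--Adams hierarchy instead. For constant $k$, their algorithm runs in time
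$n^{O(1)}2^{\poly(\log\Delta/\eps)}$ and achieves stress
$\tilde O(\log\Delta)\cdot\OPT^{\Omega(1)}+\eps$. Neither time bound is polynomial
for an input as simple as a square grid graph, where $\Delta=\Theta(\sqrt n)$.
These works leave open whether stress $\OPT+\eps$ can be achieved in polynomial
time on every metric.

\subsection{Our Results}

We answer this question positively (see Theorem~\ref{thm:main}).
\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
For every $n$-point metric, every dimension $k$ and every $\eps>0$, an embedding
into $\R^k$ of stress at most $\OPT+\eps$ can be found by a randomized algorithm
in time $2^{\poly(1/\eps)}\cdot\poly(n,k,\log\Delta)$.
\end{minipage}}\end{center}
Since $\log\Delta$ is bounded by the input length, this is polynomial time for
every fixed $\eps$. To the best of our knowledge, no such algorithm was known even
for $k=1$ or $k=2$. It relates to earlier work as follows.
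\begin{itemize}
\item It has the guarantee of~\cite{DHKLU21}, and reduces the dependence on the
  aspect ratio from $2^{\poly(\Delta)}$ to $\poly(\log\Delta)$.
\item On metric inputs it improves both bounds of~\cite{BCHJL}. The term
  $\tilde O(\log\Delta)\cdot\OPT^{\Omega(1)}$ becomes $\OPT$, and $\log\Delta$
  leaves the exponent of the running time.
\item It uses the triangle inequality, and this is unavoidable. For arbitrary
  positive dissimilarities with $\Delta\le n^4$ and $k=2$, achieving
  $\OPT+\eps_0$ is NP-hard for an absolute constant $\eps_0>0$
  (see Theorem~\ref{thm:hard}).
\end{itemize}
Our guarantee is additive, as in~\cite{DHKLU21}; we do not address multiplicative
approximation. The polynomial in $1/\eps$ has a large degree, which we have not
tried to optimize.

\subsection{Our Techniques}

The plan comes from coresets for clustering. Chen~\cite{Chen09} split each cluster
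into rings of geometrically growing radii and sampled uniformly from each ring,
paying for logarithmically many rings. Braverman, Cohen-Addad, Jiang, Krauthgamer,
Schwiegelshohn, Toftrup and Wu~\cite{BCJKSTW22} removed this cost. They sample only
from the few rings that contribute heavily, merge consecutive light rings into
groups, and represent each group by two points. The errors of the groups do not
accumulate, because a fixed query interacts with only a few scales. We carry this
argument over to an objective in which every point is a variable, and so every
point has its own rings. Three steps are needed.

First, there are few heavy rings only if the total stiffness at a point is bounded,
and in~\eqref{eq:stress} it is not. We therefore soften the shortest springs. The
difficulty is to return from a solution of the softened problem to the original
one. We show that the loss from softening is at most a constant times its own
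derivative with respect to the logarithm of the softening length, up to a small
additive term. The loss thus decays polynomially, and a polynomial bound on the
stiffness suffices (Lemma~\ref{lem:soft}).

Second, the rings of different points must be coordinated. We take them from a
single random hierarchical partition, so that the rings around a point correspond
to its ancestors in a tree. Such a tree has logarithmic stretch in general. We only
need the total \emph{stiffness} of badly stretched pairs to be small, and in this
sum the logarithm disappears (Lemma~\ref{lem:stretch}).

Third, we need a substitute for the two-point representation of a group. We
replace each spring of a group by two springs that lead to one auxiliary point,
the \emph{anchor} of the group. The error is governed by how much the mean
position of a cluster changes across the scales of the group. These means form a
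bounded martingale, so their squared changes have bounded sum, whatever the
embedding (Lemma~\ref{lem:light}). This takes the place of the fact that a query
interacts with few scales.

After these steps, each root-to-leaf path meets only $\poly(k/\eps)$ heavy nodes
and anchors. A recursive algorithm can then afford to guess every anchor, and the
positions of a uniform sample at every heavy node.

\subsection{Additional Related Work}

Anderson, Bakshi and Hopkins~\cite{ABH25} gave an approximation scheme for the
unweighted objective $\sum(d_{ij}-\|x_i-x_j\|)^2$ with additive error
$\eps\sum d_{ij}^2$. They also treat a weighted variant, which as far as we know
does not cover the weights $d_{ij}^{-2}$ independently of $\Delta$. Bartal, Fandina
and Neiman~\cite{BFN19} combined convex programming with random projection for
objectives of this type. Their error is small only when $k$ is large, and we use
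their projection step in Appendix~\ref{sec:dim}. In contrast to these average-case
objectives, worst-case distortion in fixed dimension is hard to approximate within
polynomial factors~\cite{MS10}.

We borrow several other tools. Exhaustive sampling for dense problems, and its
analysis by hybrid solutions, are from~\cite{AKK99,GGR98,MS08}. Our centers form a
density net~\cite{CDG06}, and our tree is built as in~\cite{CKR04,FRT04}. Fixing
the directions of the springs and solving a linear system is the classical
majorization step for stress~\cite{dL77}. The differential inequality in
Section~\ref{sec:soft} follows the hole-filling method from elliptic
regularity~\cite{Wid71}.

\section{Preliminaries}

\paragraph{Notations.}
We assume that $n\ge2$, that $d_{ij}>0$ for $i\ne j$, and that $1/\eps\ge2$ is an
integer. The symbols $\av_i$ and $\av_{ij}$ denote averages over $V$ and
$V\times V$. Norms are Euclidean, Lipschitz constants refer to $d$, and $O(\cdot)$
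hides only absolute constants. Running times count arithmetic operations on real
numbers, including square roots. Let $\rho_{ij}(x):=\|x_i-x_j\|/d_{ij}$ for
$i\ne j$ and $\rho_{ii}(x):=0$, and define
\[
  Q(x):=\av_{ij}\rho_{ij}(x)^2,\qquad \val(x):=2\av_{ij}\rho_{ij}(x)-Q(x).
\]
Then $\stress(x)=1-1/n-\val(x)$, so our task is to maximize $\val$.

\begin{fact}\label{fact:opt}
The maximum $\val^*$ of $\val$ is attained, and every maximizer $x$ satisfies
$\av_{ij}\rho_{ij}(x)=Q(x)=\val^*\le1$.
\end{fact}
\begin{proof}
We have $\val\le2\sqrt Q-Q\le1$, so the set $\{\val\ge0\}$ is compact up to
translation. For the equalities, differentiate $\val(\alpha x)$ at $\alpha=1$.
\end{proof}

\begin{lemma}[Random partitions~\cite{CKR04,FRT04}; see {\cite[Lemma 3.1]{MN07}}]
\label{lem:ckr}
Given a finite metric space $(V,d')$ with closed balls $B'(\cdot,\cdot)$ and a
number $T>0$, one can sample in polynomial time a partition into parts of diameter
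at most $T$ with the following property. Every pair $i,j$ with $d'_{ij}\le T/8$ is
separated with probability at most
\[
  \frac{16\,d'_{ij}}{T}\cdot\ln\frac{|B'(i,T)|}{|B'(i,T/8)|}.
\]
\end{lemma}

\paragraph{Radii and centers.}
Set $\delta:=\eps^2$. Let $r_i>0$ be the least radius for which the ball
$U_i:=\{j:d_{ij}\le r_i\}$ has at least $\max\{2,\delta n\}$ points. Call a pair
$(i,j)$ \emph{far} if $d_{ij}\ge\max\{r_i,r_j\}$, and let
\[
  P(x):=\av_{ij}\ind{far}\,\rho_{ij}(x),\qquad \lambda_{ij}:=d_{ij}+r_i+r_j .
\]

\begin{lemma}\label{lem:centers}
The function $r$ is $1$-Lipschitz, and at most $2\delta n^2$ ordered pairs $i\ne j$
are not far. Moreover, one can compute a set $S\subseteq V$ of at most $1/\delta$
\emph{centers} such that
\begin{enumerate}
\item $d_{cc'}\ge\max\{r_c,r_{c'}\}$ for distinct $c,c'\in S$, and
\item every $i\in V$ has a center $c(i)$ with $r_{c(i)}\le r_i$ and
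  $d_{i,c(i)}\le2r_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ball of radius $r_i+d_{ij}$ around $j$ contains $U_i$, so $r_j\le r_i+d_{ij}$.
For each $i$, at most $\delta n$ points $j\ne i$ have $d_{ij}<r_i$. To find $S$, scan
the points by increasing radius, and select $i$ if $U_i$ is disjoint from the balls
of the points selected so far. Disjointness gives $|S|\le1/\delta$ and item~1. The
ball of a rejected point meets the ball of an earlier center, which gives item~2.
\end{proof}

\section{New Framework}\label{sec:framework}

We reduce the embedding problem to the following discrete problem.

\begin{definition}[Layered instances]\label{def:layered}
A \emph{layered instance} has a finite alphabet $\calA$ and a rooted tree whose
leaves are the points of $V$. A node $C$ also stands for the set of leaves below it.
Every point $i$ has a variable $z_i\in\calA$. An internal node may be dense,
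anchored, both, or neither.
\begin{itemize}
\item A \emph{dense} node $C$ has a bound $M_C$ and, for all $i,j$ in different
  children of $C$, a function $\phi_{ij}:\calA^2\to[-M_C,M_C]$ with
  $\phi_{ij}(\alpha,\alpha')=\phi_{ji}(\alpha',\alpha)$. It contributes
  $n^{-2}\sum\phi_{ij}(z_i,z_j)$, summed over these ordered pairs.
\item An \emph{anchored} node $C$ has its own variable $m_C\in\calA$. It contributes
  $\sum_{i\in C}g_{C,i}(m_C,z_i)$, for given functions $g_{C,i}:\calA^2\to\R$.
\end{itemize}
A solution assigns all the variables, and its \emph{cost} is the sum of the
contributions. The \emph{depth} is the largest number of dense or anchored nodes on
a root-to-leaf path. The \emph{range} is $\sum_{C\text{ dense}}M_C(|C|/n)^2$.
\end{definition}

\begin{theorem}\label{thm:reduction}
Given a metric, $k$ and $\eps$, one can compute in expected time
$2^{\poly(k/\eps)}\poly(n,\log\Delta)$ a list of layered instances, each with
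$\log|\calA|$, depth and range at most $\poly(k/\eps)$, such that
\begin{enumerate}
\item some instance has a solution of cost at most $-\val^*+O(\eps)$, and
\item from a solution of cost $\Gamma$ to any of the instances, one can compute in
  polynomial time an embedding $x:V\to\R^k$ with $\val(x)\ge-\Gamma-O(\eps)$.
\end{enumerate}
\end{theorem}

The tree may have height $\Theta(\log\Delta)$, but the depth does not depend on $n$
or $\Delta$. This matters because the algorithm of Section~\ref{sec:sampling} takes
time exponential in the depth.

\subsection{Proof of Theorem~\ref{thm:reduction}}

Algorithm~\ref{alg:main} lists the steps, which the paragraphs below define and
analyze.

\begin{algorithm}[ht]
\caption{Outline of the reduction}\label{alg:main}
\begin{algorithmic}[1]
\State compute the radii and centers, and soften $d$ into $\hat d$
\State sample a hierarchical partition of $(V,\hat d)$ and cut it into blocks
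\State discard badly stretched pairs, and round the weights inside the blocks
\State mark the heavy nodes, and merge consecutive nodes into groups
\State replace the light pairs of each group by springs to its anchor
\State output one layered instance for each discrete placement of the centers
\end{algorithmic}
\end{algorithm}

\paragraph{Softening the short springs.}
For positive numbers $(a_i)_{i\in V}$ and all $i,j\in V$, including $i=j$, define
\begin{equation}\label{eq:soft}
  \hat d_{ij}:=d_{ij}+a_i+a_j,\qquad w_{ij}:=\hat d_{ij}^{-2},\qquad
  D_i:=\av_j w_{ij}.
\end{equation}
The softened objective is $\sval(x):=2P(x)-\hat Q(x)$, where
$\hat Q(x):=\av_{ij}w_{ij}\|x_i-x_j\|^2\le Q(x)$. The next lemma is proved in
Section~\ref{sec:soft}.

\begin{lemma}\label{lem:soft}
For some $W=\eps^{-O(1)}\ge1$, one can compute in polynomial time positive numbers
$(a_i)$ such that
\begin{enumerate}
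\item $r_i^2D_i\le W$ for every $i$, and
\item from any embedding $x$ one can compute in polynomial time an embedding $x'$
  with $\val(x')\ge\sval(x)-O(\eps)$.
\end{enumerate}
\end{lemma}

Fix these numbers. Since $\lambda_{ij}\le2(d_{ij}+r_i)$, we have
\begin{equation}\label{eq:span}
  w_{ij}\lambda_{ij}^2\le8+8r_i^2w_{ij},\qquad \av_{ij}w_{ij}\lambda_{ij}^2\le16W .
\end{equation}
We use the parameters
\[
  L:=\frac{3k}{\delta},\qquad \Lambda:=\frac{L^2}{\eps},\qquad R:=6\Lambda,\qquad
  \Lambda':=\frac{24\Lambda}{\delta},\qquad \gamma:=\frac{\eps\delta}{RW}.
\]
Let $h\ge4$ be the least integer with $h2^{-h}W\Lambda'^2\le\eps$, and set
$\tau:=\eps/(h4^hR^2)$. All of $L,\Lambda,R,\Lambda',1/\gamma,2^h$ and $1/\tau$ are at
most $\poly(k/\eps)$.

\paragraph{Bounding the displacements.}
Call an embedding $x$ \emph{$K$-tame} if $\|x_i-x_j\|\le K\lambda_{ij}$ for all $i,j$.

\begin{lemma}\label{lem:tame}
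There is a $\Lambda$-tame embedding $\tilde x$ with $Q(\tilde x)=O(1)$ and
$\sval(\tilde x)\ge\val^*-O(\eps)$.
\end{lemma}
\begin{proof}
Let $x$ be optimal, and let $e_i:=\av_j\rho_{ij}(x)^2$, so that $\av_ie_i\le1$. For a
center $c$, let $y_c$ be the mean of $x$ over $U_c$. For distinct centers, the set
$U_c\times U_{c'}$ contains at least $\delta^2n^2$ pairs, each at distance at most
$3d_{cc'}$. By Jensen's inequality, $\|y_c-y_{c'}\|\le3d_{cc'}/\delta$. Extending each
coordinate with the same Lipschitz constant gives an $L$-Lipschitz map $y:V\to\R^k$.

All of $U_{c(i)}$ is within distance $3r_i$ of $i$, so
$\|x_i-y_{c(i)}\|\le3r_i\sqrt{e_i/\delta}$. Hence $\zeta_i:=\|x_i-y_i\|/r_i$ satisfies
\[
  \zeta_i\le3\sqrt{e_i/\delta}+2L,\qquad \av_i\zeta_i^2\le18/\delta+8L^2\le10L^2 .
\]
Let $\Pi_i$ be the projection onto the ball of radius $\Lambda r_i$ around $y_i$, and
set $\tilde x_i:=\Pi_ix_i$. This embedding is $\Lambda$-tame because $L\le\Lambda$. It
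differs from $x$ only on $A:=\{i:\zeta_i>\Lambda\}$, and $|A|/n\le10L^2/\Lambda^2$.

We claim that $\|\Pi_ix_j-\Pi_jx_j\|\le(2L+\zeta_j)d_{ij}$. Moving the center of the
ball from $y_i$ to $y_j$ moves the projection of $x_j$ by at most $2Ld_{ij}$. Changing
the radius then moves it by
\[
  \big|\min\{\zeta_jr_j,\Lambda r_i\}-\min\{\zeta_jr_j,\Lambda r_j\}\big| .
\]
If $\zeta_j>\Lambda$, this is at most $\Lambda d_{ij}\le\zeta_jd_{ij}$. Otherwise it
equals $(\zeta_jr_j-\Lambda r_i)_+\le\zeta_j(r_j-r_i)_+\le\zeta_jd_{ij}$. The claim
follows.

Since $\Pi_i$ is a contraction, the claim gives
$\rho_{ij}(\tilde x)\le\rho_{ij}(x)+2L+\zeta_j$. We use this bound when $i\in A$, and
the symmetric bound when $j\in A$. All other pairs are unchanged, so
\[
  \sqrt{Q(\tilde x)}\le\sqrt{Q(x)}+2\Big(\frac{|A|}{n}\av_j(2L+\zeta_j)^2\Big)^{1/2}
  \le\sqrt{Q(x)}+O(L^2/\Lambda)=\sqrt{Q(x)}+O(\eps).
\]
Finally, only $O(\eps^2n^2)$ pairs $i\ne j$ touch $A$ or are not far. By
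Cauchy--Schwarz, they contribute $O(\eps)$ to $\av_{ij}\rho_{ij}(x)$. Thus
$P(\tilde x)\ge\av_{ij}\rho_{ij}(x)-O(\eps)$, and $\hat Q\le Q$ completes the proof.
\end{proof}

\paragraph{Ring decomposition.}
Off the diagonal, $\hat d$ is a metric. Denote its balls by
$\hat B(i,T):=\{i\}\cup\{j:\hat d_{ij}\le T\}$. For each integer $\ell$, sample a
partition of this metric by Lemma~\ref{lem:ckr} with $T=2^\ell$. We use $\{V\}$ when
$2^\ell$ is at least the diameter, and singletons when $2^\ell$ is below the smallest
distance, so only $O(1+\log\Delta)$ partitions are sampled.\footnote{The construction
in Section~\ref{sec:soft} has $a_i\le r_i/2$, so $\hat d$ has aspect ratio at most
$2\Delta$.} Let $\calP_\ell$ be the common refinement of the partitions at levels
$\ell$ and above. Its parts have diameter at most $2^\ell$.

The parts form a tree. A part $C\in\calP_\ell$ is a node of level $\ell(C)=\ell$, and
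each branch ends at its first singleton. For $i\ne j$, let $\ell_{ij}$ be the level of
their lowest common ancestor. Call the pair \emph{stretched} if
$\hat d_{ij}<2^{\ell_{ij}-h}$. Apart from stretched pairs, the points $j$ with
$\ell_{ij}=\ell$ form a ring around $i$, with radii $2^{\ell-h}$ and $2^\ell$.

To measure the stiffness of these rings, let $\kappa_b(i):=4^{-b}|\hat B(i,2^b)|/n$.
Then
\begin{equation}\label{eq:kappa}
  \sum_{b\,:\,2^b\ge a_i}\kappa_b(i)\le6D_i .
\end{equation}
Indeed, a point $j\ne i$ contributes at most $\frac43w_{ij}/n$ to the sum, and $i$
contributes at most $\frac43a_i^{-2}/n=\frac{16}3w_{ii}/n$.

\begin{lemma}\label{lem:stretch}
For every $i$, we have $\E\big[\av_j\ind{stretched}\,w_{ij}\big]=O(h2^{-h})\,D_i$.
\end{lemma}
\begin{proof}
Write $\kappa_b=\kappa_b(i)$, and consider the points $j\ne i$ with
$2^{b-1}<\hat d_{ij}\le2^b$. They exist only if $2^b\ge a_i$, and they contribute at
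most $4\kappa_b$ to $D_i$. If such a pair is stretched, then $\ell_{ij}\ge b+h$. It is
therefore separated by the partition sampled at level $b+g$ for some $g\ge h-1\ge3$.
By Lemma~\ref{lem:ckr}, for a given $g$ this has probability at most
\[
  16\cdot2^{-g}\ln\frac{|\hat B(i,2^{b+g})|}{|\hat B(i,2^b)|}
  =16\cdot2^{-g}\Big(g\ln4+\ln\frac{\kappa_{b+g}}{\kappa_b}\Big).
\]
Since $\kappa_b\ln(\kappa_{b+g}/\kappa_b)\le\kappa_{b+g}$, the expectation is at most
\[
  64\sum_{g\ge h-1}2^{-g}\sum_{b\,:\,2^b\ge a_i}(g\kappa_b\ln4+\kappa_{b+g}),
\]
which is $O(h2^{-h})D_i$ by~\eqref{eq:kappa}.
\end{proof}

\paragraph{Blocks and rounded weights.}
Call a node $C$ \emph{small} if it is a leaf or $2^{\ell(C)}\le\min_{i\in C}r_i$. The
maximal small nodes are the \emph{blocks}, and they partition $V$. For a block $B$, let
$r_B:=\min_{i\in B}r_i$. All distances in $B$ are less than $r_B$, and all radii in $B$
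lie in $[r_B,2r_B]$. We classify the pairs $i\ne j$ and give them new weights
$\tilde w_{ij}$.
\begin{itemize}
\item A pair in different blocks is \emph{outer} if
  $\hat d_{ij}\ge2^{-h-1}\max\{r_i,r_j\}$, and then $\tilde w_{ij}:=w_{ij}$. Every far
  pair is outer.
\item For a pair in the same block, let $C_{ij}\ni i$ and $C_{ji}\ni j$ be their parts
  in $\calP_{\ell_{ij}-2h}$, and let $\tilde d_{ij}$ be the maximum of $\hat d$ on
  $C_{ij}\times C_{ji}$. The pair is \emph{inner} if $\tilde d_{ij}\ge2^{\ell_{ij}-h}$,
  and then $\tilde w_{ij}:=\tilde d_{ij}^{-2}$.
\item Every other pair is \emph{discarded}, and $\tilde w_{ij}:=0$.
\end{itemize}
All pairs in a rectangle $C_{ij}\times C_{ji}$ have the same lowest common ancestor,
class and new weight. Put $\tilde w_{ii}:=w_{ii}$, and note that $\tilde w\le w$.

\begin{lemma}\label{lem:round}
The quantity $X:=\av_{ij}(w_{ij}-\tilde w_{ij})\lambda_{ij}^2$ satisfies
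$\E X=O(h2^{-h}W)$.
\end{lemma}
\begin{proof}
An inner pair has
$\tilde d_{ij}\le\hat d_{ij}+2\cdot2^{\ell_{ij}-2h}\le\hat d_{ij}+2^{1-h}\tilde d_{ij}$,
and hence $\tilde w_{ij}\ge(1-2^{2-h})w_{ij}$. By~\eqref{eq:span}, the inner pairs
contribute $O(2^{-h}W)$.

Every discarded pair is stretched. Inside a block this follows from
$\hat d\le\tilde d$. For a pair in different blocks, the lowest common ancestor is not
small, so it contains a point of radius less than $2^{\ell_{ij}}$. Thus
$\max\{r_i,r_j\}<2^{\ell_{ij}+1}$, and the pair is stretched unless it is outer.

A discarded pair also has $d_{ij}\le\max\{r_i,r_j\}$, so
$\lambda_{ij}^2\le9(r_i^2+r_j^2)$. By Lemma~\ref{lem:stretch}, the expected contribution
of these pairs is $O(h2^{-h})\av_ir_i^2D_i=O(h2^{-h}W)$.
\end{proof}

We resample the tree until $X$ is at most twice this bound, which takes at most two
trials in expectation. Define $F(x):=\av_{ij}\tilde w_{ij}\|x_i-x_j\|^2-2P(x)$. By the
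choice of $h$,
\begin{equation}\label{eq:F}
  |F(x)+\sval(x)|\le\Lambda'^2X=O(\eps)\qquad\text{for every $\Lambda'$-tame }x .
\end{equation}

\paragraph{Discretizing the positions.}
Let $\calA$ be the set of points of $(\gamma/k)\mathbb Z^k$ of norm at most $R$. Every
vector of norm at most $R$ is within distance $\gamma$ of $\calA$, and
$\log|\calA|\le\poly(k/\eps)$. Fix a rooted minimum spanning tree of $(S,d)$. A
\emph{frame} is a map $y:S\to\R^k$ that vanishes at the root and satisfies
$y_c-y_{c'}\in d_{cc'}\calA$ whenever $c'$ is the parent of $c$. There are at most
$|\calA|^{1/\delta}$ frames.

For a block $B$, let $c(B)$ be the center of a point of least radius in $B$. Every
$i\in B$ satisfies $d_{i,c(B)}\le3r_B$ and $\lambda_{i,c(B)}\le6r_B$. A frame $y$ and a
labeling $z:V\to\calA$ define a \emph{grid embedding} by
\begin{equation}\label{eq:grid}
  x_i:=y_{c(B)}+r_Bz_i\qquad(i\in B).
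\end{equation}

\begin{lemma}\label{lem:grid}
Every grid embedding is $\Lambda'$-tame, and some grid embedding $x$ has
$\sval(x)\ge\val^*-O(\eps)$.
\end{lemma}
\begin{proof}
Let $i\in B$ and $j\in B'$, and put $c=c(B)$ and $c'=c(B')$. Then
$d_{cc'}\le3\lambda_{ij}$. The path from $c$ to $c'$ in a minimum spanning tree uses only
edges of length at most $d_{cc'}$, so its total length is at most $3\lambda_{ij}/\delta$.
Hence $\|x_i-x_j\|\le R(3\lambda_{ij}/\delta+r_i+r_j)\le\Lambda'\lambda_{ij}$.

Now take $\tilde x$ from Lemma~\ref{lem:tame}. By tameness, the vectors
$(\tilde x_c-\tilde x_{c'})/d_{cc'}$ for the edges of the spanning tree, and
$(\tilde x_i-\tilde x_{c(B)})/r_B$ for $i\in B$, have norm at most $R$. Round each to a
nearest point of $\calA$. This defines a grid embedding $x$. The computation above, with
$\gamma$ in place of $R$, shows that $x-\tilde x$ is $(4\gamma/\delta)$-tame. Therefore
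$P(x-\tilde x)\le12\gamma/\delta$ and, by~\eqref{eq:span},
$\hat Q(x-\tilde x)^{1/2}\le16\gamma\sqrt W/\delta$. Both bounds are $O(\eps)$. The lemma
follows because $P$ and $\hat Q^{1/2}$ are seminorms and $\hat Q(\tilde x)=O(1)$.
\end{proof}

\paragraph{Marking heavy nodes and forming groups.}
For an internal node $C$ in the subtree of a block $B$, define its \emph{load}
\[
  \theta(C):=r_B^2\,4^{-\ell(C)}\,|C|/n .
\]
If $i\in C$, then $C\subseteq\hat B(i,2^{\ell(C)})$, and $2^{\ell(C)}\ge a_i$ because
$|C|\ge2$. So~\eqref{eq:kappa} gives
\begin{equation}\label{eq:load}
  \sum_{C\ni i}\theta(C)\le6r_i^2D_i\le6W\qquad\text{for every }i .
\end{equation}
In a grid embedding, the term of an inner pair in $F$ is $\omega_{ij}\|z_i-z_j\|^2$, where
$\omega_{ij}:=r_B^2\tilde w_{ij}$. If $C$ is its lowest common ancestor, then
\begin{equation}\label{eq:omega}
  \omega_{ij}\le4^h\theta(C)\,n/|C|,\qquad\text{and moreover}\qquad
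  \av_{ij}\ind{inner}\,\omega_{ij}\le W .
\end{equation}

Call $C$ \emph{heavy} if $\theta(C)\ge\tau$, and \emph{light} otherwise. An inner pair is
heavy or light according to its lowest common ancestor. Let $\Theta(C)$ be the total load
of the proper ancestors of $C$ within its block. A \emph{group} is a maximal connected set
of internal nodes of one block on which $\lfloor\Theta(C)/\tau\rfloor$ is constant. Along
any root-to-leaf path, the light nodes of one group have total load less than $2\tau$,
because the nodes of the group other than the last have total load less than $\tau$. For a
light pair, let $G_{ij}$ be the top node of the group that contains its lowest common
ancestor.

\paragraph{The layered instance of a frame.}
Fix a frame $y$, so that $x$ is determined by $z$ through~\eqref{eq:grid}. Keep the
subtrees of the blocks, and make the blocks the children of a new root.
\begin{itemize}
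\item The root is dense. An outer pair has
  $\phi_{ij}:=w_{ij}\|x_i-x_j\|^2-2\cdot\ind{far}\,\rho_{ij}(x)$.
\item Every heavy node is dense. A heavy pair has $\phi_{ij}:=\omega_{ij}\|z_i-z_j\|^2$.
\item The top node of every group is anchored. The anchored nodes together contribute
  \[
    \av_{ij}\ind{light}\,\omega_{ij}\big(\|z_i-m_{G_{ij}}\|^2+\|z_j-m_{G_{ij}}\|^2\big).
  \]
\end{itemize}
Discarded pairs have $\phi_{ij}:=0$. Denote the cost of this instance by $\Gamma_y(z,m)$.
It differs from $F(x)$ only in the terms of the light pairs.

\paragraph{Size analysis.}
By~\eqref{eq:load}, a root-to-leaf path meets at most $6W/\tau$ heavy nodes and
$6W/\tau+1$ groups. Hence the depth is $O(W/\tau)$. At the root we can take
$M_C=O(4^h\Lambda'^2)$, by tameness, \eqref{eq:span} and the definition of outer pairs. At a
heavy node we can take $M_C=4^{h+1}R^2\theta(C)\,n/|C|$, by~\eqref{eq:omega}. The heavy nodes
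thus add at most $4^{h+1}R^2\av_i\sum_{C\ni i}\theta(C)=O(4^hR^2W)$ to the range. All these
bounds are $\poly(k/\eps)$.

\paragraph{Error analysis.}
It remains to bound the effect of the anchors. The bound must hold for every labeling, since
the labeling is chosen after the instance is built.

\begin{lemma}\label{lem:light}
For every frame $y$ and labeling $z$, with grid embedding $x$, we have
$|\min_m\Gamma_y(z,m)-F(x)|=O(\eps)$.
\end{lemma}
\begin{proof}
Write $\bar z(C)$ for the mean of $z$ over $C$. The light pairs split into disjoint rectangles
$C_{ij}\times C_{ji}$, on each of which $\omega_{ij}$ and $G_{ij}$ are constant. For arbitrary
anchors in $\R^k$, bilinearity therefore gives
\begin{align}
  \Gamma_y(z,m)-F(x)
  &=2\av_{ij}\ind{light}\,\omega_{ij}\,\langle z_i-m_{G_{ij}},\,z_j-m_{G_{ij}}\rangle\notag\\
  &=2\av_{ij}\ind{light}\,\omega_{ij}\,
    \langle\bar z(C_{ij})-m_{G_{ij}},\,\bar z(C_{ji})-m_{G_{ij}}\rangle .\label{eq:diff}
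\end{align}
Let
\[
  Y:=\av_{ij}\ind{light}\,\omega_{ij}\,\|\bar z(C_{ij})-\bar z(G_{ij})\|^2 .
\]
Any vectors $u,v,m,o$ satisfy
$\langle u-m,v-m\rangle\ge-\frac14\|u-v\|^2\ge-\frac12(\|u-o\|^2+\|v-o\|^2)$. Taking
$o=\bar z(G_{ij})$ and using the symmetry between $i$ and $j$, we see that \eqref{eq:diff} is
at least $-2Y$ for all anchors. For the anchors $m_G=\bar z(G)$, it is at most $2Y$. Rounding
these anchors to $\calA$ changes the cost by at most $8R\gamma W=O(\eps)$,
by~\eqref{eq:omega}. So it suffices to prove that $Y=O(\eps)$.

Choose $i\in V$ uniformly, and let $B$ be its block. For $p\ge0$, let $C_p$ be the part of
$\calP_{\ell(B)-p}$ that contains $i$, and let $Z_p:=\bar z(C_p)$. Then $(Z_p)$ is an
eventually constant martingale of norm at most $R$. Its increments are orthogonal, so
\begin{equation}\label{eq:mart}
  \sum_{p\ge0}\E\|Z_{p+1}-Z_p\|^2\le R^2 .
\end{equation}
If $C_p$ is a light internal node, let $\theta_p$ be its load and let $C_{T(p)}$ be the top
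node of its group. Otherwise let $\theta_p:=0$ and $T(p):=p$. Summing~\eqref{eq:omega} over
$j\in C_p$ gives
\begin{align*}
  Y&\le4^h\,\E\sum_p\theta_p\|Z_{p+2h}-Z_{T(p)}\|^2\\
   &\le2\cdot4^h\Big(\E\sum_p\theta_p\|Z_{p+2h}-Z_p\|^2+\E\sum_p\theta_p\|Z_p-Z_{T(p)}\|^2\Big).
\end{align*}
The first expectation is at most $2h\tau R^2$. Indeed, $\theta_p\le\tau$, and each increment
in~\eqref{eq:mart} belongs to at most $2h$ of the windows from $p$ to $p+2h$.

For the second, let $0=T_0\le T_1\le\cdots$ be the successive steps at which the path enters a
new group or reaches its leaf; the sequence stays constant afterwards. These are bounded
stopping times. The light nodes of a group have total load less than $2\tau$ along the path. By
Doob's $L^2$ maximal inequality and~\eqref{eq:mart}, the second expectation is at most
\[
  2\tau\sum_{e\ge0}\E\max_{T_e\le p\le T_{e+1}}\|Z_p-Z_{T_e}\|^2
  \le8\tau\sum_{e\ge0}\E\|Z_{T_{e+1}}-Z_{T_e}\|^2\le8\tau R^2 .
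\]
Hence $Y=O(h4^h\tau R^2)=O(\eps)$.
\end{proof}

\paragraph{Concluding the proof.}
The list contains one instance for each frame. Item~1 follows by applying \eqref{eq:F} and
Lemma~\ref{lem:light} to the grid embedding of Lemma~\ref{lem:grid}. For item~2, take a
solution of cost $\Gamma$ and let $x$ be its grid embedding. Lemma~\ref{lem:light} gives
$F(x)\le\Gamma+O(\eps)$. Since $x$ is $\Lambda'$-tame, \eqref{eq:F} gives
$\sval(x)\ge-\Gamma-O(\eps)$. Now apply item~2 of Lemma~\ref{lem:soft}. \qed

\subsection{Proof of Lemma~\ref{lem:soft}}\label{sec:soft}

\paragraph{Choosing the softening lengths.}
For $\sigma>0$, let $f_i(\sigma):=(\av_j(d_{ij}+\sigma)^{-2})^{-1/2}$. Then
$\sigma\le f_i(\sigma)\le\sigma\sqrt n$, where the upper bound comes from the term $j=i$. Also
$f_i'\ge1$, by Jensen's inequality. So there is a unique $\sigma_i\le\eps r_i$ with
$f_i(\sigma_i)=\eps r_i$. By the triangle inequality,
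\[
  f_j(\sigma_i+2d_{ij})\ge f_i(\sigma_i+d_{ij})\ge\eps r_i+d_{ij}\ge\eps r_j ,
\]
so $i\mapsto\sigma_i$ is $2$-Lipschitz. Find $s'_i\in[\sigma_i/4,\sigma_i/2]$ by $O(\log n)$
halvings, and set $s_i:=\min_j(s'_j+d_{ij})$. Then $s$ is $1$-Lipschitz, and still
$s_i\in[\sigma_i/4,\sigma_i/2]$. It follows that
$\frac14(d_{ij}+\sigma_i)\le d_{ij}+s_i+s_j\le2(d_{ij}+\sigma_i)$.

For a parameter $t\in(0,1]$, use $a_i:=ts_i$ in~\eqref{eq:soft}, and write $Q_t$ for the
resulting $\hat Q$. Put $Q_0:=Q$. The bounds above give
\begin{equation}\label{eq:degree}
  \frac1{4\eps^2}\le r_i^2D_i\le\frac{16}{\eps^2t^2}.
\end{equation}
We will take $t=\eps^{O(1)}$, which proves item~1.

\paragraph{Fixing the directions.}
Let $u_{ij}=-u_{ji}\in\R^k$ be vectors of norm at most $1$, given on the far pairs. Define
\[
  P_u(x):=\av_{ij}\ind{far}\,\frac{\langle u_{ij},x_i-x_j\rangle}{d_{ij}},\qquad
  \Phi(t):=\max_x\big(2P_u(x)-Q_t(x)\big).
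\]
Up to translation, this maximizes a strictly concave quadratic function. So a maximizer is
found by solving a linear system, and $\Phi$ is smooth and nonnegative. On far pairs,
$d_{ij}+s_i+s_j\le2d_{ij}$. Hence $P_u\le2\sqrt{Q_1}$ and $\Phi(1)\le4$.

\begin{lemma}\label{lem:hole}
There is an absolute integer constant $c_0\ge1$ such that, for all $u$ and all $t\in(0,1]$,
\[
  \Phi(t)-\Phi(0)\le c_0\big(t\Phi'(t)+\eps^2\big).
\]
\end{lemma}
\begin{proof}
Let $x$ attain $\Phi(t)$. Define $\beta_{ij}:=(a_i+a_j)/\hat d_{ij}\in(0,1]$ and
\[
  H(x):=\av_{ij}\beta_{ij}w_{ij}\|x_i-x_j\|^2 .
\]
We have $t\,\partial_tw_{ij}=-2\beta_{ij}w_{ij}$, and $x$ is a stationary point. Therefore
$t\Phi'(t)=2H(x)$.

We test $\Phi(0)$ on the smoothed embedding $y_i:=D_i^{-1}\av_jw_{ij}x_j$. Stationarity in
$x_i$ says that $D_i(x_i-y_i)=\av_j\ind{far}\,u_{ij}/d_{ij}$, and this vector has norm at most
$1/r_i$. By~\eqref{eq:degree},
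\[
  N:=\av_iD_i\|x_i-y_i\|^2\le4\eps^2,\qquad H(x-y)\le Q_t(x-y)\le4N .
\]
Expanding the quadratic function around its maximizer, we get
\begin{equation}\label{eq:test}
  2P_u(y)-Q_t(y)=\Phi(t)-Q_t(x-y)\ge\Phi(t)-4N .
\end{equation}
It remains to show that $Q_0(y)-Q_t(y)=O(H(x)+N)$. Call a pair $i\ne j$ \emph{short} if
$d_{ij}\le\min\{a_i,a_j\}$.

A pair that is not short has $\hat d_{ij}\le4d_{ij}$, because $a$ is $1$-Lipschitz. Hence
\[
  d_{ij}^{-2}-w_{ij}=\beta_{ij}w_{ij}\cdot\frac{\hat d_{ij}(\hat d_{ij}+d_{ij})}{d_{ij}^2}
  \le20\beta_{ij}w_{ij}.
\]
These pairs contribute at most $20H(y)\le40H(x)+160N$ to $Q_0(y)-Q_t(y)$.

Next let $(i,i')$ be short. For every $j\in V$,
\[
  |\hat d_{ij}-\hat d_{i'j}|\le2d_{ii'}\le2\min\{\hat d_{ij},\hat d_{i'j}\}.
\]
So $\hat d_{ij}$ and $\hat d_{i'j}$ are within a factor $3$ of each other. This gives
$D_{i'}\ge D_i/9$ and $|w_{i'j}-w_{ij}|=O(d_{ii'}w_{ij}^{3/2})$. Since
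$\av_jw_{ij}(x_j-y_i)=0$, we can write
\[
  y_{i'}-y_i=D_{i'}^{-1}\av_j(w_{i'j}-w_{ij})(x_j-y_i).
\]
By Cauchy--Schwarz,
\[
  \frac{\|y_{i'}-y_i\|^2}{d_{ii'}^2}\le\frac{O(1)}{D_i}\,\av_jw_{ij}^2\|x_j-y_i\|^2 .
\]
A short pair has $\hat d_{ii'}\le4a_i$, so at most $16a_i^2D_in$ points $i'$ form a short pair
with $i$. Using $a_i^2w_{ij}\le\beta_{ij}$, the total contribution of the short pairs to
$Q_0(y)$ is at most
\[
  O(1)\av_{ij}a_i^2w_{ij}^2\|x_j-y_i\|^2
  \le O(1)\av_{ij}\beta_{ij}w_{ij}\big(\|x_j-x_i\|^2+\|x_i-y_i\|^2\big)=O(H(x)+N).
\]
Together with~\eqref{eq:test}, this gives
$\Phi(0)\ge2P_u(y)-Q_0(y)\ge\Phi(t)-O(H(x)+N)$, as required.
\end{proof}

\paragraph{Concluding the proof.}
Let $\psi(t):=\Phi(t)-\Phi(0)-c_0\eps^2$. Lemma~\ref{lem:hole} says that
$\psi\le c_0t\psi'$, so $t^{-1/c_0}\psi(t)$ is nondecreasing on $(0,1]$. Thus
$\psi(t)\le t^{1/c_0}\psi(1)\le4t^{1/c_0}$. We fix $t:=\eps^{c_0}$, which does not depend on
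$u$, and obtain $\Phi(t)\le\Phi(0)+O(\eps)$.

Given an embedding $x$, let $u_{ij}$ be the unit vector in the direction of $x_i-x_j$, or $0$
if the two points coincide. Then $P_u(x)=P(x)$. Compute $x'$ attaining $\Phi(0)$. We have
\[
  \val(x')\ge2P_u(x')-Q(x')=\Phi(0)\ge\Phi(t)-O(\eps)\ge\sval(x)-O(\eps),
\]
which proves item~2. \qed

\section{Solving Layered Instances via Uniform Sampling}\label{sec:sampling}

\begin{theorem}\label{thm:solve}
There is a randomized algorithm that, given an integer $q\ge1$ and a layered instance of depth
$K\ge1$ and range $M$, returns a solution whose expected cost exceeds the minimum by at most
$\eta M$, where $\eta:=4\sqrt{2\ln(2|\calA|)/q}$. Its running time is $|\calA|^{O(qK)}$ times a
polynomial in $q$ and the size of the instance.
\end{theorem}

\begin{proof}
Let $\Gamma_C$ be the total contribution of the nodes in the subtree of $C$. We define a
procedure $\textsc{Solve}(C,f)$, which receives functions $f_i:\calA\to\R$ for $i\in C$ and
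approximately minimizes $\Gamma_C+\sum_{i\in C}f_i(z_i)$. The algorithm calls it at the root
with $f=0$.

At a leaf, the procedure returns the best label. Otherwise, let $C_1,\ldots,C_b$ be the
children of $C$. If $C$ is dense, draw $j_1,\ldots,j_q\in C$ uniformly and independently. Try
every value of $m_C$ and every sequence of labels $\alpha_1,\ldots,\alpha_q\in\calA$. For each
such guess, go through $p=1,\ldots,b$ and call $\textsc{Solve}(C_p,f')$ with fresh randomness,
where for $i\in C_p$,
\[
  f'_i(\alpha):=f_i(\alpha)+g_{C,i}(m_C,\alpha)
  +\frac2{n^2}\sum_{j\in C_{<p}}\phi_{ij}(\alpha,z_j)
  +\frac{2|C|}{n^2q}\sum_{e\,:\,j_e\in C_{>p}}\phi_{ij_e}(\alpha,\alpha_e).
\]
Here $C_{<p}$ and $C_{>p}$ are the unions of the earlier and the later children, and $z_j$ is
the label already returned for $j$ under this guess. If $C$ is not anchored or not dense, omit
the corresponding guesses and terms. Return the best solution found.

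Let $\err(C)$ be the sum of $\eta M_{C'}(|C'|/n)^2$ over the dense nodes $C'$ in the subtree of
$C$. We prove by induction that, for every $f$, the expected excess over the minimum is at most
$\err(C)$. Fix a minimizer $(z^*,m^*)$ before the sample is drawn, and consider the guess that
agrees with it. The last term of $f'_i(\alpha)$ is then an unbiased estimate of
$2n^{-2}\sum_{j\in C_{>p}}\phi_{ij}(\alpha,z^*_j)$. Let $\xi_i$ be the largest absolute error of
this estimate over $\alpha\in\calA$. By Hoeffding's lemma and the standard bound on a maximum of
subgaussian variables,
\[
  \E\,\xi_i\le\frac{2|C|}{n^2}\,M_C\sqrt{2\ln(2|\calA|)/q}.
\]
If $C$ is not dense, put $\xi_i:=0$.

Start from $(z^*,m^*)$, and replace the variables in the subtrees of $C_1,\ldots,C_b$ by the
returned values, one subtree at a time. At step $p$, view the objective as a function of the
variables in the subtree of $C_p$. It equals $\Gamma_{C_p}+\sum_{i\in C_p}f'_i(z_i)$ plus a
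constant, up to an error of at most $\sum_{i\in C_p}\xi_i$. Conditioned on the sample and the
earlier calls, the induction hypothesis bounds the expected increase in this step by
$\err(C_p)+2\sum_{i\in C_p}\xi_i$. Summing over $p$ and taking expectations gives at most
$\err(C)$. The returned solution is no worse than the one found under this guess.

A call at a dense or anchored node calls each child at most $|\calA|^{q+1}$ times, and a call at
any other node calls each child once. Hence every node is called at most $|\calA|^{(q+1)K}$
times.
\end{proof}

\subsection{An Approximation Scheme for Metric Multidimensional Scaling}

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an $n$-point metric, $k\ge1$ and $0<\eps<1$, returns
with probability at least $9/10$ an embedding $x:V\to\R^k$ with $\stress(x)\le\OPT+\eps$. Its
expected running time is $2^{\poly(1/\eps)}\poly(n,k,\log\Delta)$.
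\end{theorem}
\begin{proof}
By Appendix~\ref{sec:dim}, we may assume $k\le1/\eps$ at a loss of $2\eps$. Compute the list of
Theorem~\ref{thm:reduction}. Solve every instance by Theorem~\ref{thm:solve}, with
$q=\poly(k/\eps)$ large enough that $\eta M\le\eps$. Convert each solution into an embedding,
and return the embedding of least stress. By the two items of Theorem~\ref{thm:reduction}, its
expected stress is at most $\OPT+O(\eps)$. Apply Markov's inequality to the nonnegative variable
$\stress(x)-\OPT$, and rescale $\eps$.
\end{proof}

\section{Hardness Without the Triangle Inequality}\label{sec:hard}

The objective~\eqref{eq:stress} is defined for any symmetric positive numbers $d_{ij}$. In this
generality the stiff springs can form an arbitrary sparse graph, which lets us encode a sparse
constraint satisfaction problem.

\begin{theorem}\label{thm:hard}
There is a constant $\eps_0>0$ for which the following is NP-hard: given symmetric positive
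dissimilarities with $\Delta\le n^4$, find $x:V\to\R^2$ with $\stress(x)\le\OPT+\eps_0$.
\end{theorem}

\begin{proof}
\textsc{Max-Cut} is APX-hard on cubic graphs~\cite{AK00}. So for some constant $\beta>0$, it is
NP-hard to find a cut within $\beta p$ edges of the maximum in a cubic graph with $p$ vertices
and edge set $E$. Components isomorphic to $K_4$ can be solved separately. By the algorithmic
form of Brooks' theorem~\cite{Lov75}, we may then assume a proper coloring $\chi$ with colors
$0,1,2$. Let $\mu>0$ be a small constant. We assume that $p$ is large in terms of $\mu$, and
write $o(1)$ for quantities that then tend to $0$ with $\mu$, uniformly in the graph.

\emph{Construction.} Let $e_0,e_1,e_2\in\R^2$ be unit vectors at mutual angles of $120^\circ$,
and let $e_c^\perp$ be $e_c$ rotated by $90^\circ$. The six points $\pm e_c^\perp$ form a regular
hexagon. The set $V$ consists of the $p$ vertices and $p$ copies of each hexagon point, so
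$n=7p$. The following pairs are \emph{active}.
\begin{itemize}
\item Copies of different hexagon points have their Euclidean distance as dissimilarity.
\item A vertex $v$ and a copy of $\pm e_{\chi(v)}^\perp$ have dissimilarity $\sqrt2$.
\item The endpoints of an edge have dissimilarity $(\mu p)^{-1/2}$.
\end{itemize}
All other pairs have dissimilarity $n^3$. Let $\Psi(x)$ be the sum of $(1-\rho_{ij}(x))^2$ over
the unordered active pairs.

An embedding of stress at most $2$ has $\rho_{ij}\le n+1$ for all pairs. Any two points are joined
by at most three active pairs, so its diameter is $O(n)$. Each inactive pair then contributes
$1-O(n^{-2})$. For such embeddings, $\frac{n^2}2\stress(x)$ thus equals $\Psi(x)$ plus the number
of unordered inactive pairs, up to $O(1)$. This remains true if the dissimilarities are rounded to
rationals with relative error $n^{-5}$.

\emph{From cuts to embeddings.} For signs $\sigma_v\in\{\pm1\}$, let
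\[
  J(\sigma):=\frac1p\sum_{uv\in E}(2+\sigma_u\sigma_v)=\frac{3|E|-2\,\mathrm{cut}(\sigma)}{p}
  \le\frac92,
\]
and let $J^*$ be its minimum. Place each copy at its hexagon point and each vertex at
$\sigma_ve_{\chi(v)}$. The first two kinds of active pairs have no error, and an edge has squared
length $2+\sigma_u\sigma_v$. Hence $\Psi\le\mu p^2J(\sigma)$. With $\eps_0:=\mu^2/50$, every $x$ of
stress at most $\OPT+\eps_0$ therefore satisfies $\Psi(x)/p^2\le\mu(J^*+\mu)$.

\emph{From embeddings to cuts.} Take such an $x$, and choose one representative among the copies of
each hexagon point. Let $\Psi_1$ be the sum of $(1-\rho)^2$ over the $15$ pairs of representatives.
Let $\Psi_2$ be $1/p$ times the sum of $(1-\rho)^2$ over the active pairs of a vertex and a
representative. By averaging, some choice satisfies
\begin{equation}\label{eq:reps}
  \Psi_1+\Psi_2+\frac\mu p\sum_{uv\in E}\big(\|x_u-x_v\|-(\mu p)^{-1/2}\big)^2
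  \le\frac{\Psi(x)}{p^2}\le\mu(J^*+\mu)\le6\mu ,
\end{equation}
and we can find it by trying all $p^6$ choices.

Pairwise distances determine a configuration up to isometry. Since $\Psi_1\le6\mu$, compactness
shows that after an isometry the representatives are within $o(1)$ of their hexagon points. Since
$\Psi_2\le6\mu$, all but $6\sqrt\mu\,p$ vertices have both of their terms at most $\sqrt\mu$. The
only points at distance $\sqrt2$ from both $\pm e_c^\perp$ are $\pm e_c$. By compactness again, each
of these vertices is within $o(1)$ of $\sigma_ve_{\chi(v)}$ for some sign $\sigma_v$. Up to a global
flip, this sign is the side on which $x_v$ lies of the directed line through its two
representatives, so it can be computed. Give the other vertices arbitrary signs.

The graph is cubic, so only $o(1)\cdot p$ edges touch an exceptional vertex. Every other edge has
term $2+\sigma_u\sigma_v\pm o(1)$ in the sum in~\eqref{eq:reps}, and all terms are nonnegative.
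Dividing by $\mu$ gives $J(\sigma)\le J^*+o(1)$. For a small enough constant $\mu$, the cut $\sigma$
is within $\beta p$ edges of the maximum.
\end{proof}

\appendix
\section{Reducing the Target Dimension}\label{sec:dim}

Suppose that $k>k_0:=1/\eps$. Following~\cite{BFN19}, we use a random projection to show that
restricting to $\R^{k_0}\subseteq\R^k$ loses at most $2\eps$. Let $x$ be optimal in $\R^k$, and let
$G$ be a $k_0\times k$ matrix with independent $N(0,1/k_0)$ entries. For a unit vector $v$, the
variable $\xi:=\|Gv\|^2$ has $\E\xi=1$ and $\E\xi^2=1+2/k_0$. The inequality
$\sqrt\xi\ge(3\xi-\xi^2)/2$ gives $\E\|Gv\|\ge1-1/k_0$. Hence $\E\,Q(Gx)=Q(x)$ and, by
Fact~\ref{fact:opt},
\[
  \E\val(Gx)\ge\val^*-\frac2{k_0}\av_{ij}\rho_{ij}(x)\ge\val^*-2\eps .
\]
So the algorithm may work in dimension $k_0$ and pad its output with zeros.

\end{document}
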